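# Boundary effects on the transition temperature and the helicity modulus of XY films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically XY films of thickness $H\ge2$ whose surfaces are coupled to fixed spins alternating in $n\times n$ blocks. For large $n$ we prove that the film acquires true long-range order at $T_c\simeq\sigma/\ln n$, where $\sigma$ is a kink energy, and we derive an asymptotically exact equation for $T_c$. The ratio $\Upsilon H/T_c$ does depend on the boundary conditions, but it is not a Kosterlitz–Thouless jump: it tends to $-\infty$ as $n\to\infty$.

In Ref. [1] Schultka and Manousakis modelled the substrate of a helium film by fixed boundary spins which are parallel over a length $n$ and alternate beyond it. Their Monte Carlo data suggested that the jump of $\Upsilon H/T$ at the Kosterlitz–Thouless (KT) transition, where $\Upsilon$ is the helicity modulus, depends on the boundary conditions (BC). For $n=1$ they estimated 0.97 [1,2] in place of the universal value $2/\pi$ [3]. They expected a larger $n$ to lower $T_c$ and to raise the jump.

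Later simulations with free BC support the usual KT scenario, but did not decide whether staggered and free BC are equivalent [4]. For a single layer without boundary fields, proofs of the critical exponent $1/4$ and the critical stiffness $2/\pi$ have recently appeared [5]. These results do not apply to the staggered film, whose boundary spins break the rotation symmetry. Here we determine the role of the length $n$ in that film rigorously, for large $n$ and every fixed $H\ge2$.

The hamiltonian, in units $J=k_B=1$, is

$$
\mathcal H=-\sum_{\langle i,j\rangle}\cos(\theta_i-\theta_j)-\sum_ih_i\cos\theta_i,\qquad
h_i=(-1)^{[x/n]+[y/n]}(\delta_{z,1}+\delta_{z,H}).\tag{1}
$$

Here $i=(x,y,z)$ with $1\le z\le H$, and $x,y$ have period $L$, a multiple of $2n$. With $\beta=1/T$ and $V=L^2H$, the helicity modulus of Refs. [1,2] is

$$
\Upsilon=\frac1V\Big\langle\sum_i\cos(\theta_{i+\hat x}-\theta_i)\Big\rangle-\frac\beta V\langle\mathcal J^2\rangle,
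\qquad \mathcal J=\sum_i\sin(\theta_{i+\hat x}-\theta_i).\tag{2}
$$

Statements about $\Upsilon$ refer to every limit point as $L\to\infty$.

We call the film *ordered* if $\liminf_LV^{-2}\langle(\sum_i\sin\theta_i)^2\rangle>0$. We call it *disordered* if $\langle\sin\theta_i\sin\theta_j\rangle$ decays exponentially, uniformly in large $L$. By $T_c$ we mean any temperature that is interior to neither regime.

**Theorem.** *Fix $H\ge2$. Let $\sigma\in(0,\infty)$ be the kink energy (7), and let $\lambda(T)$ be the kink number (17). For $0<\varepsilon<\sigma$ and all sufficiently large $n$:*

*(a) The film is ordered for all $T\le(\sigma-\varepsilon)/\ln n$ and disordered for all $T\ge(\sigma+\varepsilon)/\ln n$.*

*(b) Between these temperatures it is ordered if $\lambda\le\lambda_c-\varepsilon$ and disordered if $\lambda\ge\lambda_c+\varepsilon$, where $\lambda_c=\frac12\ln(1+\sqrt2)$.*

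*(c) At every $T_c$ we have $\Upsilon H/T_c\le-c(\ln n)^2$, with $c=c(H)>0$.*

*Moreover:*

*(d) For fixed $\sigma'>\sigma$ and $T=\sigma'/\ln n$, which lies in the disordered regime, $\Upsilon\to1$ as $n\to\infty$.*

Thus $T_c\ln n\to\sigma$, in line with the trend expected in Ref. [1]. Parts (c) and (d) contradict the expected growth of the jump. They also exclude a KT jump, for which $\Upsilon$ is positive at $T_c$ and zero above it.

The mechanism is as follows. Neighboring blocks are separated by *walls* of length $n$, four of which meet at a *junction*. The spins turn across a wall in one of two senses, and a kink reverses the sense. The walls then act as the bonds of an Ising model.

Chiral walls are a classical notion [6]. Order perpendicular to an alternating or random field has been proved for other rotator models [7]. The closest earlier idea is that of Abraham, Maciołek and Vasilyev [8], who obtained a criterion of the form (b) within an effective description of Ising cells joined by channels. A helicity modulus that fails to vanish at a transition has been observed in clock models [9].

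We construct the wall states, estimate the probability of kinks under arbitrary surrounding conditions, reduce the film to an Ising network, and finally evaluate (2). Constants $c,C>0$ depend only on $H$ and on parameters held fixed. All boxes extend through the film. Distances are measured in the maximum norm of $(x,y)$, and $B_k$ is a box of half-width $k$.

We begin with the ground states. A box of side less than $n$ sees no wall, one straight wall, or one junction. For each pattern, extended to the infinite film, we need a reference configuration $s_i^*=(u_i^*,v_i^*)=(\cos\alpha_i^*,\sin\alpha_i^*)$. Without a wall we take $s^*=(\pm1,0)$, along the field.

Otherwise let $P$ be a half-space or quadrant with $h\ge0$, and continue across the walls by the mirror rule $\alpha\to\pi-\alpha$. If $b_i$ bonds at $i$ cross a wall, stationarity reads

$$
F_i(\alpha)\equiv\sum_{j\sim i,\ j\in P}\sin(\alpha_i-\alpha_j)+h_i\sin\alpha_i-b_i\sin2\alpha_i=0.\tag{3}
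$$

The map $\alpha\mapsto\alpha-F(\alpha)/10$ preserves order and maps $[0,\pi/2]^P$ into itself. Its iterates from $\pi/2$ decrease to a solution $\alpha^*$, which dominates every configuration in this cube with $F\le0$.

This solution is not zero. For $P=\{x\ge1\}$ the profile $\alpha=t2^{1-x}$ changes the energy per unit length of each side by $t^2(8-5H)/6+O(t^4)$, which is negative for small $t$. Now minimize over $y$-independent profiles in the cube that vanish beyond a sufficiently large $x$. The minimizer is nonzero and satisfies $F\le0$. The straight-wall solutions in turn satisfy $F\le0$ in the quadrant.

In vector form, stationarity is

$$
\kappa_is_i^*=\sum_{j\sim i}s_j^*+(h_i,0),\qquad|\kappa_i|\le6.\tag{4}
$$

Hence $6v_i^*\ge v_j^*$ for neighbors. In the presence of a wall it follows that $v^*>0$ everywhere and $v^*\ge c$ next to the walls. In $P$ we also have $(\kappa_i+b_i)u_i^*=\sum_{j\sim i,\,j\in P}u_j^*+h_i$, so that $\bar u_i\equiv|u_i^*|\ge8^{-H}$.

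For the straight wall let $j_x=\sum_z\sin(\alpha^*_{x,z}-\alpha^*_{x+1,z})$. Summing (3) over $z$ gives, for $x\ge1$,

$$
j_{x-1}-j_x=\sum_zh_{x,z}v^*_{x,z}\ge c\sum_zv^*_{x,z}\ge c'|j_{x-1}|.
$$

Since $j_x$ is bounded, $v^*$ is summable in $x$ and $j_x$ decreases to zero. The same inequality then shows that both decay exponentially. By mirror symmetry, $\gamma=\sum_{x\in\mathbb Z}j_x$ is finite and positive.

Let $s=s^*+w$ consist of unit vectors, with $w$ finitely supported. By (4) and $w_i\cdot s_i^*=-|w_i|^2/2$, the excess energy is exactly

$$
\begin{aligned}
Q(w)&=\tfrac12\sum_i\kappa_i|w_i|^2-\sum_{\langle i,j\rangle}w_i\cdot w_j
=\tfrac12\sum_{\langle i,j\rangle}v_i^*v_j^*\Big|\frac{w_i}{v_i^*}-\frac{w_j}{v_j^*}\Big|^2\\
&=\tfrac12\sum_{\rm other}\bar u_i\bar u_j\Big|\frac{w_i}{\bar u_i}-\frac{w_j}{\bar u_j}\Big|^2
+\sum_i\frac{|h_i||w_i|^2}{2\bar u_i}-\tfrac12\sum_{\rm wall}|w_i+w_j|^2 .
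\end{aligned}\tag{5}
$$

"Wall" denotes the bonds crossing a wall and "other" the remaining bonds. The form with $v^*$ is used only if a wall is present. Such ground-state substitutions are standard for Ginzburg–Landau minimizers [10].

We claim that, if the second components of $s$ are nonnegative next to the walls,

$$
Q(w)\ge c\sum_i|w_i|^2.\tag{6}
$$

In the form with $v^*$, a wall bond contributes $\frac12|s_i-s_j-(2u_i^*,0)|^2$. On the upper half circle this vanishes only at $s^*$. The zero is nondegenerate because $|\sin2\alpha_i^*|\ge c$. By compactness the contribution is at least $c(|w_i|^2+|w_j|^2)$. The negative term in the last line of (5) is therefore at most $CQ$ in size. The other two terms there are at least $c\sum|w_i|^2$, as one sees column by column. This proves (6).

For the straight wall, parallel to the $y$-axis, write $s=(u,v)$ and define the kink energy

$$
\sigma=\inf\Big\{Q(w)+2\sum_{\langle i,j\rangle\in\partial U}v_iv_j\Big\}.\tag{7}
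$$

The infimum is over finitely supported $w$ with all $v_i\ge0$, and over sets $U$ differing from $\{y>0\}$ by finitely many sites. The set $\partial U$ consists of the bonds leaving $U$. The expression is the energy of reflecting the spins in $U$. It is finite by the decay of $v^*$. The infimum is positive by (6), since $\partial U$ contains a bond next to the wall.

Next we introduce the embedded Ising clusters [11]. Write $\theta_i=\tau_i\alpha_i$ with $\tau_i=\pm1$ and $\alpha_i\in[0,\pi]$, and put $s_i=(u_i,v_i)=(\cos\alpha_i,\sin\alpha_i)$. Open each bond between equal signs with probability $p_{ij}=1-e^{-2\beta v_iv_j}$. The angles $\alpha$ and the bonds have weight

$$
e^{-\beta\mathcal H(\alpha)}\,2^{\#\rm clusters}\prod_{\rm open}p_{ij}\prod_{\rm closed}e^{-2\beta v_iv_j}.\tag{8}
$$

Given these variables, the clusters carry independent fair signs. Thus $\langle\sin\theta_i\sin\theta_j\rangle=\mathbb E[v_iv_j;\,i\leftrightarrow j]$, where $i\leftrightarrow j$ means that an open path joins the sites. For $\beta<1/20$ we have $p_{ij}<1/10$, and counting paths proves disorder. From now on $\beta\ge1/20$.

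We write $\mathbb P_N$ for the law conditioned on the $\alpha_i$ outside a set $N$ and on the bonds with no end in $N$. *All estimates are uniform in this conditioning.* Bounds for events in disjoint sets can therefore be multiplied.

We use two finite-energy properties.

- Given everything else in (8), a bond is open with probability between $\tanh(\beta v_iv_j)$ and $p_{ij}$.
- Given everything else in (8), $v_i\ge1/(200\beta)$ with probability at least $1/3$. Indeed, if $\alpha_i$ is within $1/(100\beta)$ of $0$ or $\pi$, moving it inward by that amount increases each $p_{ij}$ and lowers the rest of (8) by a factor less than 2.

We now estimate fluctuations for large $\beta$, in a region that sees one of the three patterns. With $w=s-s^*$ put

$$
\mathcal E_N=Q(w1_N)-\sum_{i\in N,\ j\notin N,\ j\sim i}w_i\cdot w_j+2\sum{}'v_iv_j,\qquad
\mathcal C(N)=\sum_{i\in N}|w_i|^2+\sum{}'v_iv_j .
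$$

The primed sums run over the closed bonds meeting $N$. The first two terms of $\mathcal E_N$ are the energy saved by resetting $s$ to $s^*$ in $N$.

Bound the conditional partition function from below by keeping only $|\alpha_i-\alpha_i^*|\le1/\beta$ in $N$. The number of clusters varies by at most $6|N|$, so

$$
\mathbb P_N(\mathcal E_N\ge t)\le(C\beta)^{|N|}e^{-\beta t}.\tag{9}
$$

For concentric boxes, (6) gives $\mathcal E_{B_j}\ge2c\,\mathcal C(B_j)-C[\mathcal C(B_{j+1})-\mathcal C(B_{j-1})]$. If $\mathcal E_{B_j}<c\,\mathcal C(B_j)$ for all $k\le j<2k$, then $\mathcal C(B_j)$ grows geometrically. But always $\mathcal C(B_{2k})\le Ck^2$. Applying (9) to each $B_j$, we obtain

$$
\mathbb P_{B_{2k}}\big(\mathcal C(B_k)\ge t\big)\le k(C\beta)^{Ck^2}e^{-c\beta t}\quad\text{if }t\ge Ck^2e^{-ck}.\tag{10}
$$

The constants here depend only on $H$. Put $r_0=\lceil\ln^2\beta\rceil$. For $k\le5r_0$ the prefactor is $e^{O(\ln^5\beta)}$.

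In particular, fix $\delta'>0$ and $K$. For a sufficiently large *fixed* box $B$ around a given site or bond, and all large $\beta$,

$$
\mathbb P_B(|w_i|\ge\delta')\le e^{-c\beta},\qquad
\mathbb P_B(\text{bond closed})\le e^{-c\beta},\tag{11}
$$

where the second bound holds for bonds within distance $K$ of a wall.

Kinks are rare, so we need to decouple distant regions with a small *relative* error. Let $R$ be a rectangle, $R_d$ its enlargement by $d$, and $A=R_{2d}\setminus R_d$. Assume that $R_{3d}$ sees one pattern, that $d\ge r_0/5$, and that $|A|\le d^C$.

By (6) there is a small fixed $\delta>0$ such that the Hessian of $\mathcal H$ is at least $c$ wherever $|\theta_i-\alpha_i^*|\le\delta$ (mod $2\pi$). Let $\Gamma$ be the event that this inequality holds throughout $A$. Let $\mu$ be the law inside $R_{2d}$, conditioned on $\Gamma$, with the outermost layer of $A$ fixed at $\alpha^*$. Then every event $X$ of the spins and bonds in $R$ satisfies

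$$
\mathbb P_{R_{3d}}(X\mid\Gamma,\ \text{spins outside }R_{2d})=\big(1+O(\beta^{-10})\big)\mu(X).\tag{12}
$$

To prove this, let $Z(\xi,\zeta)$ be the partition function of $A$ restricted to $\Gamma$, with innermost layer $\xi$ and outermost layer $\zeta$. As in Ref. [12], drive the Langevin dynamics for $(\xi,\zeta)$ and $(\xi,\alpha^*)$ by the same noise, here with reflection at the ends of each allowed interval.

Let $\Delta_i$ be the difference of the two solutions and $d_i$ the distance from the outermost layer. Put $Y=\sum_ie^{2ad_i}\Delta_i^2$ with a small fixed $a>0$. Reflection can only decrease $|\Delta_i|$. Convexity and the finite range give $\dot Y\le-cY+C|A|$. The two equilibrium laws can therefore be coupled with $Y\le C|A|$.

Each derivative $\partial_{\xi_i}\ln Z$ is $\beta$ times the mean of a Lipschitz function of nearby spins. Its two values thus differ by at most $C\beta|A|e^{-cd}$. Hence $Z(\xi,\zeta)/Z(\xi,\alpha^*)$ is independent of $\xi$ up to a factor $\exp(C\beta|A|^2e^{-cd})$. The Markov property gives (12).

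Our first application is that clusters are small away from the walls. If the box $B_d$ centered at $i$ contains no wall, then

$$
\mathbb P_{B_d}(i\leftrightarrow\partial B_d)\le
\begin{cases}\beta^{-d/(8r_0)},&\beta\text{ large},\ d\ge r_0,\\ Ce^{-cd},&\beta\text{ bounded}.\end{cases}\tag{13}
$$

Here $\partial B_d$ is the outermost layer of the box.

For large $\beta$, apply (12) with $R=B_{[r_0/4]}$ and width $[r_0/4]$. By (11), $\Gamma$ fails with probability at most $e^{-c\beta}$. Since $\mu$ is even in $\theta$, we get $\mathbb P(i\leftrightarrow j)=\mathbb E[\tau_i\tau_j]=O(\beta^{-10})$ for $j\in\partial B_{r_0}$. So the probability in (13) is at most $1/\beta$ for $d=r_0$.

From a longer open path extract sites $i_0=i,i_1,\dots$, where $i_{k+1}$ follows the last visit to the box $B_{2r_0}$ around $i_k$. There are at most $Cr_0$ choices per step, and the boxes $B_{r_0}$ around these sites are disjoint. This gives the bound $\beta^{-1}(Cr_0/\beta)^{[(d-r_0)/3r_0]}$, which implies the first case.

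For bounded $\beta$ we use a local Ward identity, in the spirit of Ref. [13]. Let $n_j$ be the number of sites of $\partial B_d$ connected to $j$, and put

$$
G_j=\mathbb E_{B_d}\Big[\sin\theta_j\sum_{l\in\partial B_d}\tau_l\Big]=\mathbb E_{B_d}[v_jn_j]\ge0 .
$$

Rotate all spins in $B_k$, with $k<d$, and differentiate at zero angle. The torque of the field equals minus the torque of the bonds leaving $B_k$. Since $h$ has one sign and $|u|\le1$,

$$
\sum_{j\in B_k}|h_j|G_j\le\sum_{j\in B_k,\ l\notin B_k,\ l\sim j}(G_j+G_l).
$$

Finite energy gives $G_j\ge c\,\mathbb E_{B_d}[n_l]\ge cG_l$ if $l=j$ or $l\sim j$. Thus $S_k=\sum_{B_k}G_j$ obeys $S_k\le C(S_{k+1}-S_{k-1})$. As $S_d\le Cd^3$, the second case follows.

We turn to the walls. Assume $\beta\le C\ln n$ and introduce the lengths

$$
r=\lceil e^{\sqrt{\ln n}}\rceil,\qquad m=r^2,\qquad\ell=r^3 .
$$

All three are $n^{o(1)}$. Place a straight wall between $x=0$ and $x=1$, and call the line $\{x=0,z=1\}$ its *spine*. An interval $I$ of heights $y$ is *cut* if no open path within $\{|x|\le r,\ y\in I\}$ joins its two ends.

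For every $\varepsilon>0$ we claim that

$$
\mathbb P_{B_{2r}}\big([-r,r]\text{ is cut}\big)\ge c_\varepsilon e^{-(\sigma+\varepsilon)\beta}.\tag{14}
$$

Let $N=B_{4r_0}$, centered on the spine at height 0. Let $\mathcal N$ be the event that no site $(x,0,z)$ with $4r_0<|x|\le r$ is joined to distance $|x|/2$ by an open path avoiding $N$. For large $\beta$ and fixed $t>0$, (10) and (13) show that, with probability at least $1/2$, $\mathcal N$ holds and $\sum|w_j|^2\le t$ over the sites adjacent to $N$. Both conditions are determined outside $N$.

Choose a nearly optimal pair $(\bar w,U)$ in (7). Require every bond meeting $N$ to be closed if it lies in $\partial U$ or has an end with $|x|\ge r_0$. A crossing would then have to pass through $\partial U$ outside $N$ and would violate $\mathcal N$. So the interval is cut.

In the weight of this event keep only angles within $1/\beta$ of those of $s^*+\bar w$. At $s^*+\bar w$, the prescribed bonds outside $\partial U$ add at most $Ct+o(1)$ to the energy. In the partition function use $\mathcal E_N\ge-Ct$, which follows from (6). The volume factors are $e^{o(\beta)}$, and taking $t$ small proves (14) for large $\beta$. For bounded $\beta$, replace $r_0$ by a large constant and close the same finite set of bonds by finite energy.

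For the converse, suppose that $c\ln n\le\beta\le C\ln n$. Let $R=\{|x|\le r,\ y\in I\}$ with $|I|\le\ell$. Then, for large $n$,

$$
\mathbb P_{R_{3r}}(I\text{ is cut})\le e^{-(\sigma-\varepsilon)\beta}.\tag{15}
$$

By (10), for a large constant $C_1$, all boxes $B_{r_0}$ centered on the spine within distance $r$ of $I$ have $\mathcal C\le C_1$, except with probability $e^{-\sigma\beta}$. Assume this. If $I$ is cut, let $U$ consist of the sites of the strip above $I$ and of those joined to the top of $I$ within $R$. All bonds of $\partial U$ in the strip are closed.

Call $y$ *quiet* if the slice with $|x|\le r_0$ and heights $y-1,y,y+1$ has $\mathcal C\le t$. Quiet heights occur at spacings at most $C/t$. At a quiet height all bonds of the core $|x|\le K(t)$ are open, where $K(t)\to\infty$ as $t\to0$. There are therefore quiet heights $y_1<y_2\le y_1+C/t$ whose cores lie outside and inside $U$, respectively.

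Between these heights there is also an $x_1\in[r_0/2,r_0)$ with $\sum|w_i|^2\le t$ on $|x|\in\{x_1,x_1+1\}$. Put $N=\{|x|\le x_1,\ y_1\le y\le y_2\}$. Insert into (7) the configuration $w1_N$ and the set $(U\cap N)\cup(\{y>y_1\}\setminus N)$.

The boundary bonds of this set that lie inside $N$ are closed. The others avoid the cores and contribute at most $C(t+e^{-cK(t)})+o(1)$. The coupling term in $\mathcal E_N$ is at most $Ct$. Hence $\mathcal E_N\ge\sigma-\varepsilon/2$ for small $t$. There are $e^{o(\beta)}$ possible sets $N$, each with $|N|\le Cr_0^2$, so (9) proves (15).

In the same temperature range we can compare cut probabilities without exponential losses. Let $X$ be the event that $I$ is cut, and use (12) with $d=r$. Let $i_+$ and $i_-$ be spine sites in the upper and lower parts of $A$. Put $D=1$ if $i_+\leftrightarrow i_-$, and $D=1/2$ otherwise. Given the clusters, both signs are positive with probability $D/2$.

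The event $\Gamma$ forces both signs to be positive. Conversely, choose $K$ with $v^*\le\delta/10$ beyond distance $K$ from the wall. Suppose that $|w|\le\delta/10$ on $A$ and that all bonds of $A$ within distance $K$ of the wall are open. Then positivity of the two signs implies $\Gamma$. By (11) these assumptions hold with probability $1-o(1)$, even conditionally on $X$.

Therefore $\mathbb P(X\cap\Gamma)=(\frac12+o(1))\,\mathbb E[D1_X]$. Also $\mathbb P(\Gamma)=\frac12+o(1)$, because the spine from $i_-$ to $i_+$ is open with probability $1-o(1)$. Now (12) gives

$$
\mathbb E_{R_{3r}}[D1_X]=(1+o(1))\,\mu_{|I|},\qquad
\tfrac12\mu_{|I|}\le\mathbb P_{R_{3r}}(X)\le3\mu_{|I|},\tag{16}
$$

where $\mu_{|I|}=\mu(X)$ does not depend on the position of $I$. We define the kink number per wall by

$$
\lambda(T)=n\mu_\ell/\ell .\tag{17}
$$

It is a continuous function of $T$, given by an integral over $n^{o(1)}$ spins. By (14)–(16), $\lambda=ne^{-(\sigma+o(1))\beta}$.

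We need two more facts in order to join intervals. First, an interval of length $\ell$ contains $c\ell/m$ separated intervals of length $6m$, and it is cut if any of them is. Since $\mu_\ell\to0$, (16) implies $\mu_{6m}\le C(m/\ell)\mu_\ell$.

Second, call a height a *link* if the translate of $\mathcal N$ holds there and all bonds in the corresponding box $B_{4r_0}$ are open. Every open path in the strip from $r$ below a link to $r$ above it meets that box. By finite energy a link has conditional probability at least $e^{-C\ln^5\beta}\ge r^{-1/2}$. An interval of length $m$ therefore contains a link, together with its $2r$-neighborhood, except with probability $e^{-c\sqrt r}$. Crossings that overlap in such an interval are connected.

We can now derive the Ising network. Let $n\to\infty$ with $c\ln n\le\beta\le C\ln n$ and with $\lambda$ tending to a finite limit. Consider a fixed finite square of junctions, with arbitrary conditioning outside its $n$-neighborhood.

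On each wall place $(1+o(1))n/\ell$ *segments* of length $\ell$, separated by gaps of length $2m$. Leave between $\ell$ and $2\ell$ free at each junction. With probability $1-o(1)$ the following hold throughout the square.

1. No site at distance at least $r/2$ from all walls is joined to distance $r/4$. This follows from (13).
2. Every wall interval of length $m$, at distance at least $m$ from the junctions, contains a link with its $2r$-neighborhood.
3. All bonds next to the walls and within $3\ell$ of a junction are open. This follows from (11).
4. No gap, extended by $2m$ at both ends, is cut. The failure probability is at most $C\lambda m/\ell$.
5. On both sides of every cut segment, the spine is open between the distances $r$ and $r+m$. By (11) and (16) the failure probability is at most $C\lambda me^{-c\beta}$.

Let $\nu_W$ be the number of cut segments on the wall $W$. On the event 1–5, if $\nu_W=0$, overlapping crossings join the two junctions of $W$. If $\nu_W\ge1$, no open path runs the length of $W$. By property 1 there are no other routes between junctions.

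The factor $D$ of a cut segment is determined in the same way. If $\nu_W\ge2$, one of $i_\pm$ is trapped between two cuts, so $D=1/2$. If $\nu_W=1$, the sites $i_\pm$ are connected to the two junctions of $W$.

Let $\mathcal F$ specify which of the other walls have $\nu=0$. Along a subsequence, let $a_j$ be the limit of $\mathbb P(\nu_W=j,\mathcal F)$. No mass escapes, since $\mathbb E\nu_W\le3\lambda+o(1)$. Apply (16) to each segment, on the event that $\mathcal F$ holds and exactly $j$ other segments of $W$ are cut. Summing over the segments gives

$$
\mathbb E\Big[\sum_{\rm cut\ segments}D\,;\ \nu_W=j+1,\ \mathcal F\Big]\longrightarrow\lambda a_j .
$$

Thus $(j+1)a_{j+1}=2\lambda a_j$ for $j\ge1$, and $a_1=\chi\lambda a_0$ with $1\le\chi\le2$. Here $\chi=1$ if $\mathcal F$ connects the ends of $W$. We have $\chi=2$ if it does not connect them even after the boundary junctions are identified. Consequently

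$$
\sum_{j\ge1}a_j=\chi\,\frac{e^{2\lambda}-1}{2}\,a_0 .\tag{18}
$$

These are the conditional odds of the square-lattice random-cluster model with $q=2$ and $p/(1-p)=2/(e^{2\lambda}-1)$. Holley's theorem [14] states that ordered single-edge conditional probabilities imply stochastic ordering. For $\lambda>0$, the limiting law of the walls with $\nu=0$ therefore lies between the free and wired random-cluster measures. For $\lambda=0$ all walls have $\nu=0$ in the limit.

We use the following known facts (Ref. [15], Theorems 1.2 and 1.3). The critical point of that model is $p_c/(1-p_c)=\sqrt2$. For $p<p_c$, the center of a wired box of radius $M$ is connected to its boundary with probability at most $e^{-cM}$. By duality the same bound holds for dual paths in a free box when $p>p_c$. In (18), $p=p_c$ means $e^{2\lambda}=1+\sqrt2$.

To pass to large $L$, take a grid of junctions with spacings between $M/2$ and $M$ cells. Apply the preceding result to the square of half-width $4M$ around each grid point.

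If the limit of $\lambda$ exceeds $\lambda_c$, call a grid point *good* when no open path starting within $2M$ cells of it travels $M$ cells. If the limit is below $\lambda_c$, call it *good* when 1–5 hold and no dual path across walls with $\nu\ge1$, starting within $2M$ cells, travels $M/10$ cells.

Taking first $M$ and then $n$ large makes the conditional probability of a bad point smaller than any prescribed $\epsilon_0$. Any $k$ given grid points are then all bad with probability at most $\epsilon_0^{ck}$, with an absolute $c$, so the Peierls argument applies.

In the first case a long open path requires a long chain of bad points, and the film is disordered. In the second case the crossings around neighboring good points meet. Any two grid points are joined by a chain of good points with probability at least $1/2$. Hence $\sum_{i,j}\mathbb P(i\leftrightarrow j)\ge c(n)V^2$. Finite energy gives $\langle\sin\theta_i\sin\theta_j\rangle\ge c\beta^{-2}\,\mathbb P(i\leftrightarrow j)$, so the film is ordered.

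The same Peierls argument covers the three remaining ranges.

- If $\lambda\to\infty$, (16) gives $\mathbb P(\nu_W=0)\le e^{-\lambda/3}$. Together with property 1 this yields disorder.
- If $1/20\le\beta\le\ln n/(\sigma+\varepsilon)$, apply (14), with $\varepsilon/2$, in $cn/r$ disjoint boxes on each wall. Every wall is cut with probability $1-o(1)$. Property 1 still holds by (13), and the film is disordered.
- If $\beta\ge C_2\ln n$ with $C_2$ large, (11) shows that all bonds next to the walls of the square are open with probability $1-o(1)$. The film is ordered.

Since $\lambda=ne^{-(\sigma+o(1))\beta}$, any sequence violating (a) or (b) has a subsequence in one of the cases treated. This proves (a) and (b). By continuity of $\lambda$, we also have $\lambda(T_c)\to\lambda_c$.

It remains to evaluate the helicity modulus. We have $\mathcal J=\sum_i\tau_if_i$ with $f_i=v_i(u_{i-\hat x}-u_{i+\hat x})$. Averaging over the signs of the clusters $\mathcal K$ gives

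$$
\langle\mathcal J^2\rangle=\mathbb E\sum_{\mathcal K}\Big(\sum_{i\in\mathcal K}f_i\Big)^2 .\tag{19}
$$

In the reference state of a wall parallel to the $y$-axis, the sum of $f_i^*$ over one height is $\pm\gamma$, with the same sign at all heights.

Take $T=T_c$ and consider such a wall. By (16), with probability at least $\lambda_c^2e^{-3\lambda_c}/36-o(1)$ it has exactly two cut segments, one in its first third and one in its last third. On the event 1–5 a cluster $\mathcal K$ crosses the interval between them and is trapped there.

Consider a height in this interval, at least $2m$ from both segments. Suppose that $\mathcal C(B_{4r_0})\le t$ there and that the next $m$ spine bonds are open. These conditions fail with probability at most $Cme^{-c\beta}$. When they hold, the core $|x|\le K(t)$ is joined to a link and so belongs to $\mathcal K$.

On $|x|\le4r_0$ we then have $\sum|f_i-f_i^*|\le C\sqrt t$. Also $\sum_{|x|>K(t)}|f_i^*|\le Ce^{-cK(t)}$. For small fixed $t$, this part of $\mathcal K$ therefore contributes within $\gamma/2$ of $\pm\gamma$.

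There are three sources of error.

- A height at which the conditions fail contributes at most $Cr_0$ from $|x|\le4r_0$.
- A site of $\mathcal K$ with $|x|>4r_0$ is joined to distance $|x|/2$. By (13) the mean number of such sites per height is $o(1)$.
- The heights in or near the two cut segments contribute $O(\ell r)$.

The total error has mean $o(n)$. Hence $|\sum_{\mathcal K}f_i|\ge\gamma n/7$ with probability at least $c$. There are $(L/n)^2$ such walls, and their trapped clusters are distinct. So (19) is at least $cL^2$, and (2) gives $\Upsilon\le1-c\beta$. Since $\beta\sim\ln n/\sigma$ at $T_c$, this proves (c).

For (d), the first term of (2) tends to 1 by (11). By the Schwarz inequality, (19) is at most $\sum_i\mathbb E[f_i^2|\mathcal K_i|]$, where $\mathcal K_i$ is the cluster of $i$. The Peierls estimate bounds every moment of $|\mathcal K_i|$ by a power of $n$. We may therefore discard events whose probability is smaller than every power of $n$.

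Put $\eta=\frac12(1-\sigma/\sigma')$. By (14), a wall interval of length $n^{1-\eta}$ is cut except with probability $\exp(-n^{\eta-o(1)})$. With property 1 this gives $\mathbb E|\mathcal K_i|\le Crn^{1-\eta}$. The sites within distance $r$ of a wall form a fraction at most $Cr/n$, so they contribute at most $Cr^2n^{-\eta}$ to $\langle\mathcal J^2\rangle/V$.

For the other sites, (13) gives $\mathbb E|\mathcal K_i|^2\le Cr_0^4$. There $s^*=(\pm1,0)$, so $v_i\le|w_i|$ and $|u_j-u_j^*|=|w_j|^2/2$. Thus $|f_i|\le C\,\mathcal C(B_{r_0})^{3/2}$, and (10) with $t=\beta^{-0.9}$ gives $\mathbb Ef_i^4\le C\beta^{-5.4}$. Altogether

$$
\frac\beta V\langle\mathcal J^2\rangle\le C\beta\big(r^2n^{-\eta}+r_0^2\beta^{-2.7}\big)\longrightarrow0 .
$$

This proves (d) and completes the proof of the theorem. ∎

The theorem requires $n$ to exceed a threshold depending on $H$, so it does not cover the simulated values $n=1$ and $n=4$. We have not shown that the remaining window around $\lambda_c$ contains only one transition, nor determined the critical exponents. The result also leaves open the exact jump for rotation-invariant BC and $H\ge2$.

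For large $n$, the quantity (2) measures the pinning of the phase and the response of the chiral walls, and it cannot be read as a superfluid density. It would be useful to repeat the simulations of Ref. [1] on wide films with increasing $n$, recording the transverse magnetization $\sum_i\sin\theta_i$ together with $\Upsilon$. This would show at which block size the behavior proved here sets in.
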